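\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\bb}{\mathbb}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\To}{\longrightarrow}
\newcommand{\rprod}{\operatorname{\textstyle\prod}'}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Vect}{Vect}
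\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\hofib}{hofib}

\begin{document}
\title{Pro cdh-descent for $K$-theory\\ via sequences of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that algebraic $K$-theory satisfies pro descent for abstract blow-up squares of Noetherian schemes. The result is deduced directly from the localisation theorem and the compatibility of $K$-theory with infinite products.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The purpose of this paper is to show that pro cdh-descent for algebraic $K$-theory, which is usually obtained from pro excision and blow-up formulae or else by trace methods, follows in a few pages from general properties of $K$-theory.

We first fix the terminology. A cartesian square of schemes
\[\xymatrix{Y'\ar[r]\ar[d]&X'\ar[d]^f\\ Y\ar[r]&X}\tag{$\Sigma$}\]
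is an \emph{abstract blow-up square} if $Y$ is a closed subscheme of $X$ and $f$ is proper and an isomorphism over $X\setminus Y$. If $Y$ is cut out by the ideal sheaf $\mathcal I$, then $rY$ is the closed subscheme cut out by $\mathcal I^r$; thus $rY'=rY\times_XX'$. The theorem to be proved is the following:

\begin{theorem}[Pro cdh-descent; see Thm.~\ref{thm_main}]\label{thm_intro}
Let $(\Sigma)$ be an abstract blow-up square of Noetherian schemes. Then
\[\{K_n(X,rY)\}_r\To\{K_n(X',rY')\}_r\]
is an isomorphism of pro abelian groups for every $n\in\bb Z$. Equivalently, the square of pro spectra
\[\xymatrix{K(X)\ar[r]\ar[d]&K(X')\ar[d]\\ \{K(rY)\}_r\ar[r]&\{K(rY')\}_r}\]
is homotopy cartesian.
\end{theorem}

The statement is not new. M.~Morrow \cite[Thms.~0.1 \& 3.7]{Morrow} proved it for finite dimensional, quasi-excellent $\bb Q$-schemes (see \cite[\S2.2]{MorrowSurvey} for a correction and improvement), and for schemes of finite type over an infinite perfect field with strong resolution of singularities. He used the trace maps to (topological) cyclic homology, cdh-descent for their fibres, and formal function theorems.

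M.~Kerz, F.~Strunk, and G.~Tamme \cite[Thm.~A]{KST} then established the theorem as stated above. Their proof has three parts: a descent theorem for derived blow-ups, pro excision for simplicial rings, and a reduction to these two cases by Raynaud--Gruson flattening. The first part has since been simplified by B.~Antieau and the second by M.~Land and Tamme \cite{LT}. The resulting argument, extended to derived schemes and to other invariants, is given by S.~Kelly, S.~Saito, and Tamme \cite{KeST}. Their introduction also records an approach proposed by D.~Clausen and P.~Scholze, based on condensed mathematics and A.~Efimov's $K$-theory of large categories (cf.~\cite{Efimov}).

The proof below uses none of these ingredients. Besides localisation and Zariski descent, the one $K$-theoretic input is that the $K$-theory of exact categories commutes with infinite products (Theorem \ref{thm_products}). From geometry we need Serre's theorems on projective schemes, a standard resolution on $\bb P^d$, and the ordinary Chow lemma.

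We now explain the idea. Suppose that $X=\Spec A$ and $Y=V(t)$. Let $A^*=\prod_{\bb N}A/\bigoplus_{\bb N}A$, and let $J\subseteq A^*$ be the ideal of sequences which tend $t$-adically to zero. Since the $t$-power torsion of $A$ is bounded, \emph{multiplication by $t$ is bijective on $J$}. So $A^*$ and $A^*/J$ have the same $t$-torsion perfect complexes, and by localisation the relative $K$-theory of $A^*\to A^*/J$ does not change when $t$ is inverted. But once $t$ is inverted there is no difference between $X$ and $X'$.

To turn this into a proof we replace sequences of functions by sequences of vector bundles of arbitrary ranks. This makes sense on $X'$ as well as on $X$, and the product theorem identifies the resulting relative $K$-groups with a reduced product of the groups $K_n(X,rY)$. Such reduced products detect isomorphisms of pro abelian groups. In this way we treat all projective morphisms at once (Theorem \ref{thm_projective}), and a Noetherian induction does the rest.

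Several of the ideas involved are borrowed. Reduced products of towers are due to E.~Brown and J.~Grossman \cite{Brown,Grossman}, and the ultrafilter version of $A^*/J$ is a catapower in the sense of H.~Schoutens \cite{Schoutens}. The comparison of torsion objects is a form of M.~Karoubi's excision theorem for analytic isomorphisms \cite{Karoubi,Weibel,TT}. That pro descent expresses the dependence of an invariant only on the generic fibre is explained in \cite[\S3]{MorrowSurvey}, and infinite products of categories play an important role in Efimov's continuity theorem \cite{Efimov}. As far as we know, these ideas have not previously been combined into a direct proof of Theorem \ref{thm_intro}.

\subsection*{Notation, etc.}
Rings are commutative, $K$-theory is non-connective, and $\Vect(Z)$ is the exact category of vector bundles of finite rank on a scheme $Z$.

Given a morphism $f:X'\to X$ and closed subschemes $W\subseteq Z\subseteq X$, we put
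\[K^f(Z,W):=\hofib\big(K(Z,W)\To K(Z\times_XX',W\times_XX')\big),\]
with homotopy groups $K_n^f(Z,W)$. We say that $f$ \emph{satisfies pro descent along} a closed subscheme $Y\subseteq X$ if $\{K_n^f(X,rY)\}_r=0$ for all $n\in\bb Z$; that is, if for all $n$ and $r$ there is $s\ge r$ such that $K^f_n(X,sY)\to K^f_n(X,rY)$ is zero. By the long exact homotopy sequence, this is precisely the conclusion of Theorem \ref{thm_intro}.

\section{Review of $K$-theory and reduced products}

\subsection{Localisation and infinite products}\label{subsec_K}
Let $A$ be a ring. By an \emph{$A$-linear category} we mean a small, $A$-linear, stable $\infty$-category, or equivalently a pretriangulated dg category over $A$. Its mapping complexes are denoted by $\RHom$, and functors are exact and $A$-linear. A class of objects \emph{generates} such a category if no proper thick subcategory contains it. We use the following foundational facts; see \cite{TT}, \cite{Schlichting}, and \cite[\S9]{BGT}.
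\begin{enumerate}
\item[(K1)] If $\cC'\subseteq\cC$ is a thick subcategory, then $K(\cC')\to K(\cC)\to K(\cC/\cC')$ is a fibre sequence. A fully faithful functor whose image generates the target induces an equivalence on $K$-theory. $K$-theory commutes with filtered colimits.
\item[(K2)] The $K$-theory of an exact category $\cE$ is that of its bounded derived category $D^b(\cE)$. If $Z$ is a Noetherian scheme with an ample line bundle, then $D^b(\Vect(Z))\simeq\Perf(Z)$, and so $K(\Vect(Z))\simeq K(Z)$.
\item[(K3)] The $K$-theory of Noetherian schemes has the Mayer--Vietoris property for covers by two open subschemes \cite[Thm.~8.1]{TT}.
\end{enumerate}

We also need the next result, which goes back to G.~Carlsson \cite{Carlsson}. The form which we quote is due to D.~Kasprowski and C.~Winges, who deduce it by elementary arguments from D.~Grayson's presentation of the $K$-groups by binary complexes.

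\begin{theorem}[{\cite[Thm.~1.2]{KW}}]\label{thm_products}
For any family of exact categories $(\cE_i)_{i}$, the canonical map of non-connective spectra $K(\prod_i\cE_i)\to\prod_iK(\cE_i)$ is an equivalence.
\end{theorem}

\subsection{Inverting an element}
Fix $t\in A$. For an $A$-linear category $\cC$, let $\cC_t\subseteq\cC$ be the thick subcategory of those objects whose identity map is killed by a power of $t$, and put $\cC[\frac1t]:=\cC/\cC_t$. By (K1) there is a natural fibre sequence
\begin{equation}\label{eq_loc}
K(\cC_t)\To K(\cC)\To K(\cC[\tfrac1t]).
\end{equation}
The cone $N/t^e$ of $t^e:N\to N$ is killed by $t^{2e}$, so lies in $\cC_t$. Conversely, if the cone of $u:N\to N'$ is killed by $t^e$, then $t^e:N\to N$ factors through $u$. The calculus of fractions therefore gives the usual formula
\[\Hom_{\cC[\frac1t]}(M,N)=\Hom_\cC(M,N)[\tfrac1t].\]

\begin{lemma}\label{lem_criteria}
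Let $\phi:\cC\to\cD$ be a functor of $A$-linear categories, and $\cG$ a class of objects generating $\cC$. For $M,N\in\cC$, put
\[\Phi(M,N):=\hofib\big(\RHom_\cC(M,N)\To\RHom_\cD(\phi M,\phi N)\big).\]
\begin{enumerate}
\item If $t$ acts bijectively on $H^*\Phi(M,N)$ for all $M,N\in\cG$, and $\phi(\cG)$ generates $\cD$, then $K(\cC_t)\to K(\cD_t)$ is an equivalence.
\item If $H^*\Phi(M,N)[\frac1t]=0$ for all $M,N\in\cG$, and $\phi(\cG)$ generates $\cD[\frac1t]$, then $K(\cC[\frac1t])\to K(\cD[\frac1t])$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Both conditions on $\Phi$ are stable under shifts, cones, and retracts in each variable, so they extend from $\cG$ to all of $\cC$. In case (ii) this says that $\cC[\frac1t]\to\cD[\frac1t]$ is fully faithful, and (K1) applies.

In case (i), if $M\in\cC_t$ then $t$ acts on $H^*\Phi(M,N)$ both bijectively and nilpotently. Hence $\Phi(M,N)=0$, and $\cC_t\to\cD_t$ is fully faithful. Let $\cT\subseteq\cD_t$ be the thick subcategory generated by its image. The objects $N\in\cD$ with $N/t\in\cT$ form a thick subcategory. It contains $\phi(\cG)$, since $\phi(M)/t=\phi(M/t)$, and so it is all of $\cD$. Now if $N\in\cD$ is killed by $t^e$, then $N$ is a retract of $N/t^e$, which is an iterated extension of copies of $N/t$. So $\cT=\cD_t$, and (K1) applies again.
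\end{proof}

\subsection{Reduced products and pro abelian groups}
The \emph{reduced product} of a sequence $(M_i)_{i\ge1}$ of abelian groups, complexes, or spectra is
\[\rprod_iM_i:=\varinjlim_m\prod_{i\ge m}M_i.\]
It preserves fibre sequences and commutes with taking cohomology or homotopy groups.

Let $R$ be the set of sequences of integers $\rho=(\rho_i)_{i\ge1}$ which tend to $+\infty$. We regard $R$ as a category, with one arrow $\rho\to\sigma$ whenever $\rho_i\ge\sigma_i$ for all $i$. It is filtered, since $R$ is closed under termwise minima. Thus to any tower $\{M_r\}_r$ we may associate $\varinjlim_{\rho\in R}\rprod_iM_{\rho_i}$. The finitely many terms with $\rho_i\le0$ play no role in a reduced product; for definiteness we read $t^r$ as $1$ when $r\le0$.

\begin{lemma}[Brown, Grossman]\label{lem_towers}
Let $\{M_r\}_r$ be a tower of abelian groups such that $\varinjlim_{\rho}\rprod_iM_{\rho_i}=0$. Then $\{M_r\}_r$ is zero as a pro abelian group.
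\end{lemma}
\begin{proof}
If not, there exist $s\ge1$ and elements $x_i\in M_i$, for all $i\ge s$, having non-zero image in $M_s$. Consider $x=(x_i)\in\rprod_iM_i$. If $\sigma\in R$ satisfies $\sigma_i\le i$ for all $i$, then for almost all $i$ we have $\sigma_i\ge s$, so that $x_i$ has non-zero image in $M_{\sigma_i}$. Hence $x$ is non-zero in the colimit.
\end{proof}

\section{Sequences of vector bundles and pro descent for projective morphisms}\label{sec_projective}
In this section we prove the main theorem when $X$ is affine, $Y$ is principal, and $f$ is projective. Throughout, $A$ is a Noetherian ring, and a \emph{projective $A$-scheme} is a closed subscheme of some $\bb P^d_A$.

\subsection{The category of sequences}
Given a sequence $W=(W_i)_{i\ge1}$ of closed subschemes of a fixed $\bb P^d_A$, we define the $A$-linear category
\[\cS(W):=\varinjlim_mD^b\Big(\prod_{i\ge m}\Vect(W_i)\Big).\]
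It does not depend on the projective embeddings, and is contravariantly functorial for sequences of $A$-morphisms. Any sequence $E=(E_i)$ of vector bundles $E_i$ on $W_i$ is an object of $\cS(W)$, and these objects generate. We stress that the ranks of the $E_i$ need not be bounded. For $j\in\bb Z$ and a sequence $a=(a_i)$ of non-negative integers, we write $\cO(j)^a$ for the object $(\cO_{W_i}(j)^{\oplus a_i})_i$.

\begin{proposition}\label{prop_sequences}
Let $W$ be as above. Then:
\begin{enumerate}
\item There is a natural equivalence $K(\cS(W))\simeq\rprod_iK(W_i)$.
\item For sequences of vector bundles $E$ and $F$, there is a natural equivalence
\[\RHom_{\cS(W)}(E,F)\simeq\rprod_iR\Gamma(W_i,E_i^\vee\otimes F_i).\]
\item $\cS(W)$ is generated by the objects $\cO(j)^a$, where $0\le j\le d$ and $a$ is arbitrary.
\end{enumerate}
\end{proposition}
\begin{proof}
(i): Combine Theorem \ref{thm_products} with (K1) and (K2).

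(ii): Put $\cE_i=\Vect(W_i)$ and $\cE=\prod_{i\ge m}\cE_i$. By (K2) it is enough to show that
\[\Hom_{D^b(\cE)}(E,F[q])\To\prod_{i\ge m}\Hom_{D^b(\cE_i)}(E_i,F_i[q])\]
is bijective. This is a morphism of $\delta$-functors in $E$. Both sides vanish for $q<0$, and both are $\Hom_\cE(E,F)$ for $q=0$. For $q>0$, any class on either side dies on pulling back along a suitable admissible epimorphism $E'\to E$. Indeed, this holds in the derived category of any exact category, and on the right we may choose each $E_i'\to E_i$ separately. The claim follows by dimension shifting.

(iii): Let $\cT$ be the thick subcategory generated by the given objects. For $m\ge0$ the sheaf $\cO(m)$ on $\bb P^d_{\bb Z}$ is Castelnuovo--Mumford regular, so it has Quillen's canonical resolution by finite sums of $\cO,\cO(-1),\dots,\cO(-d)$, one twist in each degree \cite[\S8.1]{Quillen}. Dualising gives an exact sequence
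\[0\To\cO(-m)\To\cO^{\oplus b_0}\To\cO(1)^{\oplus b_1}\To\cdots\To\cO(d)^{\oplus b_d}\To0,\]
in which the multiplicities depend on $m$ but the length does not. It is locally split, so remains exact on each $W_i$. Hence $\cT$ contains every sequence of the form $(\cO_{W_i}(-m_i)^{\oplus a_i})_i$ with $m_i\ge0$.

Now let $E$ be any sequence of vector bundles. By Serre's theorem we may choose exact sequences of vector bundles
\[0\To F_i\To L_{d,i}\To\cdots\To L_{0,i}\To E_i\To0\]
in which each $L_{p,i}$ has the form $\cO_{W_i}(-m)^{\oplus b}$ with $m\ge0$. These give an exact triangle $L_\bullet\to E\to F[d+1]$ in $\cS(W)$, with $L_\bullet\in\cT$. Each $W_i$ is separated and covered by $d+1$ affine opens, so $\Hom(E,F[d+1])=0$ by (ii). Thus $E$ is a retract of $L_\bullet$, and lies in $\cT$.
\end{proof}

\subsection{Pro descent in the projective case}
Fix $t\in A$. For a projective $A$-scheme $Z\subseteq\bb P^d_A$, write $Z_r:=Z\times_AA/t^rA$ and set
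\[\cA(Z):=\cS(Z,Z,\dots),\qquad\cB(Z):=\varinjlim_{\rho\in R}\cS(Z_{\rho_1},Z_{\rho_2},\dots).\]
These are the categorical analogues of the rings $A^*$ and $A^*/J$ of the introduction. Restriction defines a functor $\cA(Z)\to\cB(Z)$, natural in $Z$. By Proposition \ref{prop_sequences}(iii), the objects $\cO(j)^a$ with $0\le j\le d$ generate $\cA(Z)$, and their restrictions generate $\cB(Z)$.

Since $Z$ is Noetherian, the kernels of $t^r:\cO_Z\to\cO_Z$ stabilise, say from $r=c$ onwards. Consequently
\begin{equation}\label{eq_torsion}
t:t^rG\To t^{r+1}G\ \text{ is an isomorphism for all $r\ge c$ and all $G\in\Vect(Z)$.}
\end{equation}

The first of our two lemmas says that $\cA$ and $\cB$ cannot be distinguished on torsion objects.

\begin{lemma}\label{lem_torsion}
For any projective $A$-scheme $Z$, the map $K(\cA(Z)_t)\to K(\cB(Z)_t)$ is an equivalence.
\end{lemma}
\begin{proof}
We apply Lemma \ref{lem_criteria}(i), taking for $\cG$ the sequences of vector bundles on $Z$. We have just seen that their restrictions generate $\cB(Z)$. Let $E,F\in\cG$, and put $G_i:=E_i^\vee\otimes F_i$. Proposition \ref{prop_sequences}(ii) and the exact sequences $0\to t^rG_i\to G_i\to G_i/t^rG_i\to0$ show that
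\[H^q\Phi(E,F)=\varinjlim_\rho\rprod_iH^q(Z,t^{\rho_i}G_i).\]
Multiplication by $t$ on this group factors as
\[\varinjlim_\rho\rprod_iH^q(Z,t^{\rho_i}G_i)\xrightarrow{\ t\ }\varinjlim_\rho\rprod_iH^q(Z,t^{\rho_i+1}G_i)\To\varinjlim_\rho\rprod_iH^q(Z,t^{\rho_i}G_i).\]
The first arrow is an isomorphism by (\ref{eq_torsion}), because $\rho_i\ge c$ for almost all $i$. The second is induced by the transition maps for $\rho+1\to\rho$, and is an isomorphism because $\rho\mapsto\rho+1$ is an automorphism of $R$.
\end{proof}

The second says that $X$ and $X'$ cannot be distinguished modulo torsion objects.

\begin{lemma}\label{lem_generic}
Let $X=\Spec A$, and let $f:X'\to X$ be a projective $A$-scheme which is an isomorphism over $\Spec A[\frac1t]$. Then $f^*$ induces equivalences
\[K(\cA(X)[\tfrac1t])\simeq K(\cA(X')[\tfrac1t]),\qquad K(\cB(X)[\tfrac1t])\simeq K(\cB(X')[\tfrac1t]).\]
\end{lemma}
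\begin{proof}
We apply Lemma \ref{lem_criteria}(ii), taking for $\cG$ the objects $\cO^a$. These generate $\cA(X)$ and $\cB(X)$, since $X=\bb P^0_A$.

We first check that $f^*\cG$ generates the targets. The scheme $U:=X'\times_AA[\frac1t]$ is affine, so $\cO_U(j)$ is a direct summand of some $\cO_U^{\oplus m}$. Clearing denominators, we obtain maps $\cO_{X'}(j)\to\cO_{X'}^{\oplus m}\to\cO_{X'}(j)$ whose composition is a power of $t$. Using these same maps in every term of a sequence, we see that each generator $\cO(j)^a$ is a retract of $f^*\cO^{ma}$ in $\cA(X')[\frac1t]$, hence also in $\cB(X')[\frac1t]$.

It remains to check the condition on $\Phi$. For $r\ge0$ consider the complexes
\[P_r:=\hofib\big(t^rA\to R\Gamma(X',t^r\cO_{X'})\big),\qquad Q_r:=\hofib\big(A/t^rA\to R\Gamma(X'_r,\cO_{X'_r})\big),\]
which fit into fibre sequences $P_r\to P_0\to Q_r$. By Serre's finiteness theorem $H^*(P_r)$ is a finitely generated $A$-module. It vanishes after inverting $t$, so it is killed by a power of $t$. Moreover, if $c$ is chosen so that (\ref{eq_torsion}) holds on both $X$ and $X'$, then $P_r\simeq P_c$ for all $r\ge c$. Therefore a single power $t^N$ kills $H^*(P_r)$ for all $r$, and $t^{2N}$ kills $H^*(Q_r)$ for all $r$.

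By Proposition \ref{prop_sequences}(ii), the group $H^q\Phi(\cO^a,\cO^b)$ equals
\[\rprod_iH^q(P_0)^{\oplus a_ib_i}\qquad\text{or}\qquad\varinjlim_\rho\rprod_iH^q(Q_{\rho_i})^{\oplus a_ib_i},\]
in the case of $\cA$ or $\cB$ respectively. Both are killed by $t^{2N}$.
\end{proof}

We can now prove the key case of the main theorem:

\begin{theorem}[Pro descent for projective morphisms]\label{thm_projective}
Let $A$ be a Noetherian ring, $t\in A$, and $f:X'\to X=\Spec A$ a projective $A$-scheme which is an isomorphism over $\Spec A[\frac1t]$. Then $f$ satisfies pro descent along $Y:=\Spec A/tA$.
\end{theorem}
\begin{proof}
Consider the commutative square of $A$-linear categories
\[\xymatrix{\cA(X)\ar[r]^{f^*}\ar[d]&\cA(X')\ar[d]\\ \cB(X)\ar[r]^{f^*}&\cB(X').}\]
After applying $K((-)_t)$ the vertical arrows become equivalences, by Lemma \ref{lem_torsion}. After applying $K((-)[\frac1t])$ the horizontal arrows become equivalences, by Lemma \ref{lem_generic}. These two squares of spectra are therefore homotopy cartesian, and by (\ref{eq_loc}) so is the square obtained by applying $K$.

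By Proposition \ref{prop_sequences}(i) and (K1), this last square is
\[\xymatrix{\rprod_iK(X)\ar[r]\ar[d]&\rprod_iK(X')\ar[d]\\ \varinjlim_\rho\rprod_iK(X_{\rho_i})\ar[r]&\varinjlim_\rho\rprod_iK(X'_{\rho_i}).}\]
As $X_r=rY$, the $n^{\rm th}$ homotopy group of its total fibre is $\varinjlim_\rho\rprod_iK_n^f(X,\rho_iY)$. This group is thus zero for all $n\in\bb Z$, and Lemma \ref{lem_towers} completes the proof.
\end{proof}

\section{Pro cdh-descent for $K$-theory}
The passage to an arbitrary abstract blow-up square is a d\'evissage of a familiar kind (compare \cite[\S5]{KST}). Part (iii) of the next lemma allows us to enlarge the centre $Y$. This is why we may assume that the centre is principal, and why Chow's lemma suffices in place of flattening.

\begin{lemma}\label{lem_formal}
Let $f:X'\to X$ be a morphism of Noetherian schemes and $Y\subseteq X$ a closed subscheme. Then $f$ satisfies pro descent along $Y$ in each of the following cases:
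\begin{enumerate}
\item For every affine open $U\subseteq X$, the base change of $f$ to $U$ satisfies pro descent along $Y\cap U$.
\item There is a morphism of Noetherian schemes $g:X''\to X'$ such that $g$ satisfies pro descent along $Y\times_XX'$ and $fg$ satisfies pro descent along $Y$.
\item There is a closed subscheme $Z\supseteq Y$ of $X$ such that $f$ satisfies pro descent along $Z$ and, for every $s\ge1$, the base change of $f$ to $sZ$ satisfies pro descent along $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): By (K3), if the claim holds over opens $U$, $V$, and $U\cap V$, then it holds over $U\cup V$. Induction on the size of an affine open cover proves it first over all separated opens of $X$, and then over $X$.

(ii): Use the fibre sequences $K^f(X,rY)\to K^{fg}(X,rY)\to K^g(X',rY\times_XX')$.

(iii): Fix $n$ and $r$, and choose $s\ge r$ such that $K_n^f(X,sZ)\to K_n^f(X,rZ)$ is zero. Since $rY\subseteq rZ\subseteq sZ$, the first arrow in the exact sequence
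\[K_n^f(X,sZ)\To K_n^f(X,rY)\To K_n^f(sZ,rY)\]
is then zero, and so the second is injective. The $u^{\rm th}$ thickening of $Y$ inside $sZ$ is $uY\cap sZ$, which equals $rY$ when $u=r$. By hypothesis we may therefore choose $u\ge r$ such that the bottom arrow of the commutative square
\[\xymatrix{K_n^f(X,uY)\ar[r]\ar[d]&K_n^f(X,rY)\ar[d]\\ K_n^f(sZ,uY\cap sZ)\ar[r]&K_n^f(sZ,rY)}\]
is zero. As the right arrow is injective, the top arrow is zero.
\end{proof}

\begin{theorem}[Pro cdh-descent for $K$-theory]\label{thm_main}
Let $(\Sigma)$ be an abstract blow-up square of Noetherian schemes. Then $f$ satisfies pro descent along $Y$; that is,
\[\{K_n(X,rY)\}_r\To\{K_n(X',rY')\}_r\]
is an isomorphism for every $n\in\bb Z$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem_formal}(i) we may assume that $X=\Spec A$ and $Y=\Spec A/I$. By Noetherian induction we may also assume that the theorem holds for the base change of $(\Sigma)$ to $A/\mathfrak a$, for every non-zero ideal $\mathfrak a\subseteq A$. If $I$ is nilpotent then $rY=X$ for $r\gg0$ and there is nothing to prove, so suppose that $X\setminus Y$ is non-empty.

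Chow's lemma \cite[Tag 0200]{Stacks} provides a closed subscheme $X''\subseteq\bb P^d_A$ and an $A$-morphism $g:X''\to X'$ which is an isomorphism over a dense open $V\subseteq X'$. This open meets $X'\setminus Y'\cong X\setminus Y$. So we may choose a non-nilpotent element $t\in I$ such that $f^{-1}(\Spec A[\frac1t])\subseteq V$. Put $Z:=\Spec A/tA\supseteq Y$; then both $f$ and $g$ become isomorphisms after inverting $t$.

Theorem \ref{thm_projective} shows that $fg$ satisfies pro descent along $Z$. Since $X'$ is separated over $A$, the map $X''\to X'\times_A\bb P^d_A$ is a closed embedding. So Theorem \ref{thm_projective} also applies to $g$ over each affine open of $X'$, and by Lemma \ref{lem_formal}(i) $g$ satisfies pro descent along $Z\times_XX'$. Lemma \ref{lem_formal}(ii) now implies that $f$ satisfies pro descent along $Z$.

Finally, $t^s\neq0$ for every $s\ge1$, so by the inductive hypothesis the base change of $f$ to $sZ=\Spec A/t^sA$ satisfies pro descent along $Y$. We conclude by Lemma \ref{lem_formal}(iii).
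\end{proof}

\begin{remark}
We close with two comments on the scope of the argument.
\begin{enumerate}
\item As in \cite{Morrow}, we call a square of pro spectra homotopy cartesian when the pro homotopy groups of its total fibre vanish. One sometimes asks in addition for levelwise vanishing in sufficiently negative degrees. As observed in \cite[\S0]{MorrowSurvey}, this is automatic here. By (K3) and the nil-invariance of the non-positive $K$-groups of rings, the towers $\{K_n^f(X,rY)\}_r$ are constant for all $n\ll0$, and a constant tower which is pro zero is zero.
\item No assumption on dimension, excellence, or characteristic was made, so Theorem \ref{thm_main} contains both cases of \cite[Thm.~3.7]{Morrow}. On the other hand, the proof relies on Theorem \ref{thm_products}, which is a statement about $K$-theory. We make no claim about the analogous results of \cite{Morrow,KeST} for other invariants or for derived schemes.
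\end{enumerate}
\end{remark}

\end{document}
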